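\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\db}{\overline{\partial}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\sK}{\mathsf K}
\newcommand{\sk}{\mathsf k}
\newcommand{\sm}{\mathsf m}
\newcommand{\sq}{\mathsf q}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Td}{Td}

\begin{document}

\title[Szeg\H{o} kernels and the Quillen connection]{Szeg\H{o} kernels and the Quillen
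connection for K\"ahler fibrations of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Hurtubise compared two isomorphisms from the moduli space of holomorphic connections
on a compact Riemann surface to the space of connections on the theta line bundle. One comes from
the unitary and Quillen connections, the other from the Szeg\H{o} kernel and the theta function,
and they proved that the two agree. We extend this theorem to every holomorphic vector bundle on
every K\"ahler fibration, with fibers of any dimension. No stability, degree or vanishing
hypothesis is needed. Holomorphic connections are replaced by $\db$--primitives of a local index
form. In particular, the logarithmic derivative of the analytic torsion is the finite part of a
higher dimensional Szeg\H{o} kernel, taken in Bochner normal coordinates, with no correction
term. The statement fails for non-K\"ahler Hermitian metrics, already on a two-dimensional torus.
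\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\pi:\cX\to S$ be a proper holomorphic submersion of complex manifolds, with connected fibers
$X_s$ of dimension $n\geq 1$. Let $\cE$ be a holomorphic vector bundle on $\cX$, and put
$E_s=\cE|_{X_s}$. Write $\Theta$ for the dual of the determinant of $R\pi_*\cE$. The pointwise
connections on $\Theta$ compatible with its holomorphic structure form a holomorphic
$T^*S$--torsor $\Conn(\Theta)$. Where $E_s$ has no cohomology, $\Theta$ is trivialized by a
canonical section $\theta$.

Suppose first that $X_s=X$ is a fixed curve of genus at least two, and that
$E_s\otimes K_X^{-1/2}$ runs over the stable bundles of degree zero. The holomorphic connections
on these bundles form a second torsor $\cC$. There are two isomorphisms from $\cC$ to
$\Conn(\Theta)$. The first, $F$, takes the unitary flat connection to the Quillen connection
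\cite{BH1}. The second, $G$, exists where $\theta\neq0$. It takes the connection defined by the
Szeg\H{o} kernel to the connection for which $\theta$ is flat. The main theorem of \cite{BH2} is:

\textit{The isomorphisms $F$ and $G$ agree wherever $\theta\neq 0$.}

We prove this for all $n$, for varying $X_s$, and for arbitrary $\cE$. The first task is to define
$\cC$. Let $R^T$ and $R^E$ be the curvatures of Hermitian metrics on $TX$ and $E$. On a curve, a
holomorphic connection on $E\otimes K_X^{-1/2}$ amounts to a $\db$--primitive of
$R^E+\frac12R^T$. Up to a constant, this is the case $n=1$ of the $\End(E)$--valued local index
form
\begin{equation}\label{index}
\lambda_0=\Big[\Td\Big(\frac{\sqrt{-1}}{2\pi}R^T\Big)
\exp\Big(\frac{\sqrt{-1}}{2\pi}R^E\Big)\Big]_{n,n}.
\end{equation}
In Section \ref{s2} we construct a holomorphic $T^*S$--torsor $\cC$ for any family, by a local
formula that makes no reference to $\Theta$. Over a moduli space of stable bundles of Euler
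characteristic zero on a fixed K\"ahler manifold, its fibers consist of the $\db$--primitives of
$\lambda_0$ modulo exact forms.

Assume that $\pi$ is a \emph{K\"ahler fibration}: we are given a closed real $(1,1)$--form
$\omega$ on $\cX$ that is positive on the fibers. Choose a Hermitian metric $h$ on $\cE$. These
data give a $C^\infty$ section $\psi_U$ of $\cC$, which generalizes the unitary flat connection.
The Quillen metric gives a $C^\infty$ section $\psi_Q$ of $\Conn(\Theta)$. Let
$$F:\cC\longrightarrow\Conn(\Theta)$$
be the $C^\infty$ isomorphism determined by two requirements:
\begin{itemize}
\item $F\circ\psi_U=\psi_Q$;
\item $F$ commutes with the action of $T^*S$.
\end{itemize}

Let $S^0\subset S$ be the dense open set where all the $\dim H^q(X_s,E_s)$ are locally constant.
Local holomorphic frames of the bundles $R^q\pi_*\cE$ on $S^0$ determine a frame $\sigma$ of
$\Theta$; when the $E_s$ are acyclic, $\sigma=\theta$. Let $\tau_\sigma$ be the connection for
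which $\sigma$ is flat. From the regular part of a Szeg\H{o} kernel we construct a holomorphic
section $\phi_\sigma$ of $\cC$ that is independent of all metrics (Section \ref{s31}). We obtain a
holomorphic isomorphism
$$G:\cC|_{S^0}\longrightarrow\Conn(\Theta)|_{S^0}$$
determined by two requirements:
\begin{itemize}
\item $G\circ\phi_\sigma=\tau_\sigma$ for every $\sigma$;
\item $G$ commutes with the action of $T^*S^0$.
\end{itemize}

The main theorem compares these maps (see Theorem \ref{main}).

\begin{theorem}\label{t0}
For every K\"ahler fibration, of any relative dimension, and every Hermitian holomorphic vector
bundle on it, $F$ and $G$ agree over $S^0$.
\end{theorem}

Since $S^0$ is dense, this determines $F$ everywhere (see Corollary \ref{c1}).

\begin{corollary}
The map $F$ is holomorphic and independent of $\omega$ and $h$. The map $G$ extends to a
holomorphic isomorphism over all of $S$.
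\end{corollary}

For stable bundles the theorem takes the following form (see Corollary \ref{c2}). The case $n=1$
is the theorem of \cite{BH2}.

\begin{corollary}
Let $E$ be an acyclic stable bundle on a compact K\"ahler manifold $X$, defining a smooth point of
its moduli space. Equip $E$ with its Hermite--Einstein metric. The Szeg\H{o} kernel of $E$ defines
a $\db$--primitive $\gamma_E$ of $\lambda_0$, modulo exact forms. The harmonic part of $\gamma_E$,
viewed in $H^1(X,\End(E))^*$, equals $\partial\log\|\theta\|_Q^2$.
\end{corollary}

The torsor $\cC$ and the map $G$ exist for arbitrary compact complex fibers, so one may hope to
remove the K\"ahler hypothesis. For the Quillen metric this is impossible (see Proposition
\ref{nk}).

\begin{proposition}
There is a Hermitian metric on a two-dimensional complex torus for which $F\neq G$.
\end{proposition}

For curves there is much earlier work. The expression of the Quillen connection as a finite part
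of the Green kernel goes back to \cite{Qu}, and was developed in \cite{ZT}, \cite{Fa}. Beilinson
and Schechtman \cite{BS} described the connections on $\Theta$ by kernels, and Tong and Tsai
\cite{ToTs} identified the resulting connection with that of Quillen. The Szeg\H{o} kernel was
identified with $d\log\theta$ in \cite{BB}. The work following \cite{BH2} treats moving curves
\cite{BHR}, parabolic bundles \cite{Bi} and other degrees \cite{BH3}, always with $n=1$.

In higher dimensions, the Quillen connection is known as a regularized trace, and its curvature
and dependence on the metrics are known \cite{BF}, \cite{BGS}. Wang and Yan \cite{WY} proved that,
for real analytic K\"ahler data, the heat-regularized Green kernel of $\db$ and its holomorphic
derivatives have limits on the diagonal. Proposition \ref{heat} below identifies the limits
relevant here, modulo exact forms, with objects constructed without the Laplacian. A local
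Riemann--Roch theorem for formal families is proved in \cite{GW}.

Several of our tools are borrowed. The kernel in Section \ref{s23} is a version of the
Toledo--Tong parametrix, and Proposition \ref{todd} is a version of their local Riemann--Roch
formula \cite{TT}. Families of normal coordinates are used as in \cite{Ka}, and the rescaling of
$\overline z$ by $t$ appears in \cite{WY}. The vanishing argument in Section \ref{s4} follows the
invariant theory method of \cite{Gi}, \cite{ABP}.

\section{Two torsors on the base of a family}\label{s2}

No K\"ahler hypothesis is made before Section \ref{s25}. We write $T$ for the relative holomorphic
tangent bundle, $\Omega^n=\det T^*$, and $(X,E)$ for a fiber $(X_s,E_s)$. The constructions are
local on $S$, which is shrunk when necessary. Brackets are supercommutators.

\subsection{Lifts and kernels}\label{s21}

Let $\At(\cE)$ be the bundle of holomorphic first order differential operators on $\cE$ with
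scalar symbol. Let $\cA\subset\At(\cE)$ consist of those whose symbol lies in $T$. A smooth
section $V$ of $\At(\cE)$ acts on $A^{0,*}(\cX,\cE)$, and on smooth families of $(0,*)$--forms on
the fibers, by acting on the coefficients in holomorphic coordinates. We have $[\db,V]=\db V$.

A \emph{lift} of $v\in T_sS$ is a smooth section $V$ of $\At(\cE)|_{X_s}$ whose symbol projects
to $v$. Lifts of holomorphic vector fields on $S$ are defined likewise. For a lift $V$,
$$\kappa_V:=[\db,V]$$
is a closed $(0,1)$--form with values in $\cA$. It represents the Kodaira--Spencer class of $v$.

Let $Y=\cX\times_S\cX$, with points $(x,y)$ and diagonal $\Delta$. A \emph{kernel of degree $p$}
is a smooth $(0,n+p)$--form $Z$ on $Y$ with values in $\cE_x\otimes\cE_y^*\otimes\Omega^n_y$.
Integration over $y$ turns it into an operator of degree $p$ on $A^{0,*}(\cX,\cE)$, which is
linear over $A^{0,*}(S)$ and smoothing along the fibers. We identify the two, with signs chosen so
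that $\db Z$ is the kernel of $[\db,Z]$. The supertrace $\Str Z\in A^{0,p}(S)$ satisfies
$\db\Str Z=\Str[\db,Z]$.

Define $\rho(Z)\in A^{0,n+p}(\cX,\cA^*\otimes\Omega^n)$ by
$$\Str(WZ)=\int_{\cX/S}\langle W,\rho(Z)\rangle\qquad\text{for all } W\in A^{0,*}(\cX,\cA).$$
Up to a universal sign, $\rho(Z)$ sends $W$ to the pullback to $\Delta$ of $\tr(WZ)$, where $W$
acts on the variable $x$. The map $\rho$ commutes with $\db$. Restricting $\rho(Z)$ to
$\End(\cE)\subset\cA$ and using the trace pairing gives a form $\rho_0(Z)$ with values in
$\End(\cE)\otimes\Omega^n$.

On a single fiber, the K\"unneth formula and Serre duality show that a closed kernel is the sum of
an exact kernel and finitely many operators $a\otimes b:c\mapsto a\,b(c)$. Here $a$ and $b$ are
closed forms with values in $E$ and $E^*\otimes\Omega^n$ respectively. In particular, a closed
kernel is exact if and only if it induces zero on $H^*(X,E)$.

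\subsection{A Koszul complex}

A \emph{normal system} is a pair of smooth sections
$$z(x,y)\in T_y,\qquad e(x,y)\in\operatorname{Hom}(\cE_y,\cE_x),$$
defined near $\Delta$ and holomorphic in $x$, such that $z=0$, $d_xz=\mathrm{Id}$ and
$e=\mathrm{Id}$ on $\Delta$. Thus $z(\cdot,y)$ is a chart and $e(\cdot,y)$ a trivialization
centered at $y$. Normal systems form a convex set. A partition of unity in $y$ shows that they
exist, with any smoothly prescribed finite jet along $\Delta$.

Put $A=\db z$ and $B=e^{-1}\db e$. These are $(0,1)$--forms in $y$ whose coefficients are
holomorphic in $x$. Their Taylor expansions in $z$ have the form
$$A=A_2+A_3+\cdots,\qquad B=B_1+B_2+\cdots .$$
A normal system defines $(1,0)$--connections along the fibers on $T$ and on $\cE$, the first one
torsion-free: at $y$ they are the trivial connections of $z(\cdot,y)$ and $e(\cdot,y)$. Let $R^T$
and $R^E$ be the forms obtained by applying $\db$ to their connection matrices. Up to universal
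constants, $A_2$ and $B_1$ are $R^T$ and $R^E$.

Let $\xi_1,\dots,\xi_n$ be the linear coordinates on $T_y^*$ dual to $z^1,\dots,z^n$, and put
$u=\sum z^i\xi_i$. Let $\cN$ be the space of germs along $\Delta$ of polynomials in the $\xi_i$
and in odd variables $d\xi_i$. The coefficients are $(0,*)$--forms in $y$ with values in
$\End(\cE_y)\otimes\Omega_y^n$, and they depend holomorphically on $z$. Conjugating $\db+d_\xi$
by $e\cdot\exp(-u)$ gives a differential $D=d_0+d_1$ on $\cN$, where
$$d_0=\sum_i d\xi_i\Big(\frac{\partial}{\partial\xi_i}-z^i\Big),\qquad d_1=\db_y+\beta,\qquad
\beta=\sum_iA^i\Big(\frac{\partial}{\partial z^i}-\xi_i\Big)+B .$$
Here $\db_y$ is taken at constant $z$ and $\xi$, in holomorphic frames. Comparing degrees in
$D^2=0$ gives $d_0^2=d_1^2=[d_0,d_1]=0$.

Give $z^i$ \emph{order} $1$, and give $\xi_i$ and $d\xi_i$ order $-1$. Then $d_0$ and $\db_y$
preserve the order. The parts of $\beta$ involving $A_k$ and $B_k$ raise it by $k-1$ and $k$
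respectively.

Put $\Lambda=\sum\partial^2/\partial z^i\partial\xi_i$. Define $Pa=(\exp(\Lambda)a)|_{z=0}$ when
$a$ has degree $n$ in $d\xi$, and $Pa=0$ in lower degrees.

\begin{lemma}\label{l1}
There is an operator $H$ on $\cN$, lowering the degree in $d\xi$ by one, such that
$$[d_0,H]=1-P,\qquad H^2=0,\qquad[\db_y,H]=0 .$$
It acts only on $z,\xi,d\xi$, commutes with $\mathrm{GL}(T_y)$, and preserves the order.
\end{lemma}

\begin{proof}
The operator $\exp(\Lambda)$ is a finite sum on each polynomial in $\xi$. It conjugates $d_0$ to
$-\delta$, where $\delta=\sum z^id\xi_i$. Let $\iota_i=\partial/\partial(d\xi_i)$ and
$\delta^*=\sum\iota_i\,\partial/\partial z^i$. On elements of degree $m$ in $d\xi$,
$$\mathsf e:=[\delta,\delta^*]=\sum z^i\frac{\partial}{\partial z^i}+n-m .$$
The kernel of $\mathsf e$ consists of the elements with $m=n$ that are constant in $z$. Let
$\mathsf e^{-1}$ be zero there, and the inverse of $\mathsf e$ on the other Taylor components. It
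is given by integration along rays in $z$, so it preserves $\cN$. Take
$H=-\exp(-\Lambda)\,\delta^*\mathsf e^{-1}\exp(\Lambda)$.
\end{proof}

The element $d\xi_1\cdots d\xi_n\otimes dy^1\cdots dy^n$ is independent of the frame of $T$. Let
$\sk^{(0)}$ be $c_n\,\mathrm{Id}$ times this element, where the constant $c_n\neq0$ will be fixed
below. Put
$$\sk^{(m)}=(-H\beta)^m\sk^{(0)},\qquad\sk=\sum_{m=0}^n\sk^{(m)} .$$

\begin{lemma}\label{l2}
We have $D\sk=0$.
\end{lemma}

\begin{proof}
Since $\db_y\sk^{(0)}=0$ and $H\db_yH=0$, we have $\sk^{(m+1)}=-Hd_1\sk^{(m)}$. Also
$d_0\sk^{(0)}=0$. The element $d_1\sk^{(0)}=(B-\sum A^i\xi_i)\sk^{(0)}$ is killed by $P$, because
$A=O(z^2)$ and $B=O(z)$. For $m\geq1$, $P$ kills $d_1\sk^{(m)}$ for degree reasons. By induction,
$d_1\sk^{(m)}$ is $d_0$--closed, and Lemma \ref{l1} gives $d_0\sk^{(m+1)}=-d_1\sk^{(m)}$. Finally,
$\sk^{(n+1)}=0$.
\end{proof}

\subsection{A Thom kernel}\label{s23}

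Choose a Hermitian metric on $T$, and let $z^\flat=\langle\cdot,z\rangle\in T_y^*$. Let $f$ be a
smooth function on $[0,\infty)$ supported sufficiently close to $0$. For $a\in\cN$, let $a_k$ be
its part of total degree $k$ in $(\xi,d\xi)$. Define the kernel
\begin{equation}\label{rf}
r_f(a)=e\cdot\sum_k(-1)^kf^{(k)}(|z|^2)\,a_k\big|_{\xi=z^\flat,\ d\xi=\db z^\flat},
\end{equation}
extended by zero. Put $\iota=\sum\xi_i\iota_i$. Then
\begin{equation}\label{rfD}
\db\, r_f=r_fD,\qquad r_f[D,\iota]=r_{uf'} .
\end{equation}
Indeed, $D$ is the sum of a derivation preserving $k$ and of multiplication by minus the
differential of $u$, which raises $k$ by one. The first identity is therefore the Leibniz rule.
The second follows from $[D,\iota]a_k=(k-u)a_k$ and $(uf')^{(k)}=uf^{(k+1)}+kf^{(k)}$.

The section $z^\flat$ is antiholomorphic in $x$ and vanishes on $\Delta$. Hence $\rho(r_fa)$ is
$f(0)$ times the value and the first $z$--derivatives of $a$ at $z=\xi=d\xi=0$, up to a universal
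sign. The value gives $\rho_0(r_fa)$.

Take $f$ with $f(0)=1$, and define the \emph{Thom kernel} $\sK$ and the forms
$\lambda,\lambda_0$ by
$$\sK=r_f(\sk),\qquad\lambda=\rho(\sK),\qquad\lambda_0=\rho_0(\sK).$$
They are closed, and $\sK$ has degree zero. Now $\sk^{(0)}$ has order $-n$, and only the terms of
$\sk^{(n)}$ of order $0$ and $1$ contribute to $\lambda$. So $\lambda$ is a universal polynomial
in $A_2,A_3,B_1,B_2$, and $\lambda_0$ is a universal polynomial of degree $n$ in $A_2,B_1$.

\begin{lemma}\label{l3}\mbox{}
\begin{enumerate}
\item Changing $f$ changes $\sK$ by $\db L$, where $L$ is a kernel with $\rho(L)=0$.
\item For a suitable $c_n$, the kernel $\sK$ induces the identity on each $H^*(X_s,E_s)$.
\item For two sets of choices we have $\sK_1-\sK_0=\db L_{01}$, where $\rho(L_{01})$ depends only
on the two normal systems and vanishes if they agree to order three. For three sets of choices,
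$\rho(L_{01}+L_{12}-L_{02})$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f_0(0)=f_1(0)$, then $f_1-f_0=ug'$ for a smooth function $g$ with compact support. By
\eqref{rfD} we may take $L=r_g(\iota\sk)$. Every term of $\iota\sk$ contains a factor $\xi_i$, so
$\rho(L)=0$.

(2) By (1) we may replace $f(u)$ by $f(u/\varepsilon)$. The terms of $\sk^{(m)}$ have order at
least $m-n$, so their degree in $z$ is at least their degree in $\xi$. Their contribution to
\eqref{rf} is therefore $O(\varepsilon^{m-n})$, on a set of volume $O(\varepsilon^n)$. For
$m\geq1$ it tends to zero as a current. The contribution of $\sk^{(0)}$ tends to a nonzero
universal multiple of $c_n$ times the kernel of the identity, because
$\int_0^\infty f^{(n)}(u)u^{n-1}du=(-1)^n(n-1)!$. Choose $c_n$ so that the limit is the identity.

(3) By (1) we may use the same $f$, with small support. Interpolate linearly between the normal
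systems and between the metrics, with a parameter $w\in[0,1]$. Repeat the construction with
$\db+d_w$ in place of $\db$. The resulting kernel is $(\db+d_w)$--closed, and its integral over
$w$ gives $L_{01}$. The form $\rho(L_{01})$ is the integral of the universal polynomial $\lambda$
for the interpolation. If the normal systems agree to order three, then $A_2,A_3,B_1,B_2$ have no
$dw$--component, so this integral vanishes. For the last assertion, interpolate over a triangle
and apply Stokes' theorem.
\end{proof}

\begin{proposition}\label{todd}
The form $\lambda_0$ is given by \eqref{index}.
\end{proposition}

\begin{proof}
The form $\lambda_0$ is a sum of $\mathrm{GL}(T_y)$--equivariant expressions with values in
$\bigwedge^nT_y^*$. Each involves $n$ factors $A_2$ or $B_1$, the matrices $B_1$ being multiplied
together. By the first fundamental theorem of invariant theory, each is a combination of
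contractions that leave $n$ covariant indices, which are alternated. As $A_2$ is symmetric in its
two covariant indices, each factor supplies exactly one of these. The remaining indices of the
$A_2$ are contracted in cycles. Thus
$$\lambda_0=\sum_{k=0}^np_k(R^T)\,(R^E)^{n-k},$$
where $p_k$ is a universal polynomial of weight $k$ in the forms $\tr((R^T)^j)$.

By Lemma \ref{l3}(2), $\int_X\tr\lambda_0=\Str\sK=\chi(X,E)$. Apply this to $X=X'\times X''$,
where $X'$ is a product of projective spaces of total dimension $k$, and $X''$ is a flat product
of $n-k$ elliptic curves. Take for $E$ the pullback of an ample line bundle on $X''$. Only the
term $p_k$ survives. By Riemann--Roch, $p_k$ has the same integral over each $X'$ as the
corresponding coefficient of \eqref{index}. These integrals determine a polynomial of weight $k$
in the Chern classes \cite[\S10]{Hi}.
\end{proof}

\subsection{The torsor $\cC$}

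The lifts of all the vectors in $T_sS$ form a vector space. It is an extension of $T_sS$ by the
space of smooth sections $W$ of $\cA|_{X_s}$. Let $\cC_s$ be the set of linear functionals $\Phi$
on it such that
\begin{equation}\label{C}
\Phi(W)=\Str(W\sK)=\int_{X_s}\langle W,\lambda\rangle\qquad\text{for all such }W.
\end{equation}
This is an affine space for $T_s^*S$. A section $\Phi$ of $\cC=\bigcup\cC_s$ is called smooth if
$\Phi(V)$ is smooth for every lift $V$ of a local holomorphic vector field. It is called
\emph{holomorphic} if moreover, for all these $V$,
\begin{equation}\label{hol}
\db(\Phi(V))=\Str(\kappa_V\sK)=\int_{\cX/S}\langle\kappa_V,\lambda\rangle .
\end{equation}
For smooth $\Phi$, the difference of the two sides is $\db$--closed and $\mathcal O_S$--linear in
$V$, and by \eqref{C} it vanishes for sections of $\cA$. So it is a closed $(0,1)$--form with
values in $T^*S$. It changes by $\db\eta$ when $\Phi$ is replaced by $\Phi+\eta$. Hence
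holomorphic sections exist locally, and $\cC$ is a holomorphic $T^*S$--torsor.

For two sets of choices, the map
\begin{equation}\label{trans}
\Phi\longmapsto\big(V\mapsto\Phi(V)-\Str(\kappa_VL_{01})\big)
\end{equation}
takes the conditions \eqref{C} and \eqref{hol} for $\sK_0$ to those for $\sK_1$. By Lemma
\ref{l3}(3), these isomorphisms depend only on the normal systems and satisfy the cocycle
condition. We use them to identify all the versions of $\cC$. Thus $\cC$ is canonically attached
to $(\pi,\cE)$.

\subsection{An isomorphism of torsors}\label{s25}

Now let $(\pi,\omega)$ be a K\"ahler fibration, and let $h$ be a Hermitian metric on $\cE$, with
Chern connection $\nabla$. At each point of a fiber there are formal holomorphic coordinates and a
formal holomorphic frame in which a K\"ahler potential and the metric $h$ have the expansions
\begin{equation}\label{bochner}
|z|^2+\sum_{a,b\geq2}\varphi_{ab},\qquad\mathrm{Id}+\sum_{a,b\geq1}h_{ab}.
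\end{equation}
Here $\varphi_{ab}$ and $h_{ab}$ have bidegree $(a,b)$ in $(z,\overline z)$. The coordinates and
the frame are unique up to constant unitary transformations (see \cite{Bo}, \cite{Ka}).

A normal system is \emph{adapted to order $m$} if it agrees with these to order $m$ at every
point. By Lemma \ref{l3}(3), all the systems adapted to order at least three give the same
description of $\cC$. We use this description from now on in the K\"ahler case.

For $v\in T_sS$, let $v^H$ be the $(1,0)$--vector field along $X_s$ that projects to $v$ and is
$\omega$--orthogonal to $T$. Define $\psi_U(s)\in\cC_s$ by
$$\psi_U(\nabla_{v^H})=0\qquad\text{for all }v\in T_sS .$$

Let $\Box=[\db,\db^*]$ be the Laplacian on $A^{0,*}(X_s,E_s)$; its principal symbol is half that
of the Riemannian Laplacian. Let $N$ be the degree operator and $\Pi$ the harmonic projection. Put
$$\zeta(\nu)=\frac1{\Gamma(\nu)}\int_0^\infty t^{\nu-1}\Str\big(N(e^{-t\Box}-\Pi)\big)\,dt .$$
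The Quillen metric on $\Theta_s=\bigotimes_q\det H^q(X_s,E_s)^{(-1)^{q+1}}$ is defined by
\begin{equation}\label{Q}
\log\|\sigma\|_Q^2=\log\|\sigma\|^2_{L^2}+\zeta'(0).
\end{equation}
For a K\"ahler fibration it is a smooth metric on $\Theta$ over all of $S$
\cite[Part I, Theorem 0.1]{BGS}. Let $\psi_Q$ be its Chern connection. We define
$$F:\cC\longrightarrow\Conn(\Theta),\qquad F(\psi_U+\eta)=\psi_Q+\eta\quad(\eta\in T^*S).$$

\section{A second isomorphism of torsors}

No K\"ahler hypothesis is needed in this section. On $S^0$ the sheaves $R^q\pi_*\cE$ are locally
free and commute with base change.

\subsection{A canonical section}\label{s31}

\begin{lemma}\label{l4}
Let $s\in S^0$, let $V$ be a lift at $s$, and let $Z$ be a closed kernel of degree $-1$ on $X_s$.
Then $\Str(\kappa_VZ)=0$.
\end{lemma}

\begin{proof}
This holds for exact $Z$, since $\kappa_V$ is closed. So we may assume that $Z=a\otimes b$ with
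$a$ and $b$ closed. As $s\in S^0$, the form $a$ extends to a smooth family of closed forms. Then
$\kappa_Va=\db(Va)$, and hence $\Str(\kappa_VZ)=\pm b(\kappa_Va)=0$.
\end{proof}

Choose local holomorphic frames of all the $R^q\pi_*\cE$ on $S^0$, and let $\sigma$ be the
resulting frame of $\Theta$. Represent the frames by smooth families of closed forms $a_j$, of
degrees $q_j$. At a point $s$, represent the Serre dual basis by closed forms $b_j$, and put
$\Pi=\sum a_j\otimes b_j$. By Lemma \ref{l3}(2), there is a kernel $Q$ on $X_s$ with
\begin{equation}\label{Qeq}
[\db,Q]=\sK-\Pi .
\end{equation}
For a lift $V$ at $s$, define
\begin{equation}\label{phi}
\phi_\sigma(V)=\sum_j(-1)^{q_j}b_j(Va_j)-\Str(\kappa_VQ).
\end{equation}
When $E_s$ is acyclic, this reads $\phi_\theta(V)=-\Str(\kappa_VQ)$, with $\db Q=\sK$.

\begin{proposition}\label{pphi}
Formula \eqref{phi} defines a holomorphic section of $\cC$ that depends only on $\sigma$. For a
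nowhere vanishing holomorphic function $g$, we have $\phi_{g\sigma}=\phi_\sigma-d\log g$.
\end{proposition}

\begin{proof}
If $V=W$ is a section of $\cA$, the first term of \eqref{phi} is $\Str(W\Pi)$. The second is
$\Str(W[\db,Q])=\Str(W\sK)-\Str(W\Pi)$. So \eqref{C} holds.

By Lemma \ref{l4}, the choice of $Q$ is irrelevant. Two choices of $a_j$ differ by $\db c$, where
$c$ can be taken smooth in $s$ by Hodge theory. If $a_j$ is replaced by $a_j+\db c$, we may
replace $Q$ by $Q-c\otimes b_j$. The two terms of \eqref{phi} then change by
$-(-1)^{q_j}b_j(\kappa_Vc)$ and $(-1)^{q_j}b_j(\kappa_Vc)$. If $b_j$ is replaced by
$b_j+b'\circ\db$, we may replace $Q$ by $Q-a_j\otimes b'$. The two terms change by
$(-1)^{q_j}b'(\kappa_Va_j)$ and $-(-1)^{q_j}b'(\kappa_Va_j)$. If $\sK_0$ is replaced by $\sK_1$,
we may replace $Q$ by $Q+L_{01}$, in agreement with \eqref{trans}.

Change the frame of $R^q\pi_*\cE$ by a matrix $g_q$. Then $\Pi$ is unchanged, and \eqref{phi}
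changes by $(-1)^qd\log\det g_q$. At the same time $\sigma$ is multiplied by
$(\det g_q)^{(-1)^{q+1}}$. This proves the last assertion, and shows that $\phi_\sigma$ depends
only on $\sigma$.

It remains to prove holomorphy. Over a Stein open subset of $S^0$ we can choose $a_j$ and $b_j$
closed on the total space. The closed kernel $\sK-\Pi$ is exact on each fiber. The direct images
of $\cE\boxtimes(\cE^*\otimes\Omega^n)$ commute with base change, by the K\"unneth formula. So
\eqref{Qeq} has a solution on $Y$. Applying $\db$ to \eqref{phi} now gives
$$\db(\phi_\sigma(V))=\Str(\kappa_V\Pi)+\Str(\kappa_V[\db,Q])=\Str(\kappa_V\sK),$$
which is \eqref{hol}.
\end{proof}

\begin{remark}\label{szego}
Take $f=1$ near $0$, and let $g$ be the solution of $ug'=f$ on $(0,\infty)$ that vanishes for
large $u$. By \eqref{rfD}, the form $\mathsf B=r_g(\iota\sk)$ satisfies $\db\mathsf B=\sK$ outside
$\Delta$. Its leading term is a multiple of the Bochner--Martinelli kernel in the coordinate $z$.
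If $E$ is acyclic, then $Q-\mathsf B$ is a closed form on $X\times X\setminus\Delta$ with this
singularity. It is the analogue of the Szeg\H{o} kernel. Thus $Q$ is the regular part of the
Szeg\H{o} kernel, and $\rho(Q)$ is its finite part on the diagonal.
\end{remark}

\subsection{The resulting holomorphic isomorphism}

Recall that $\tau_\sigma$ is the holomorphic connection on $\Theta$ for which $\sigma$ is flat.

\begin{lemma}
There is a unique isomorphism of holomorphic $T^*S^0$--torsors
$$G:\cC|_{S^0}\longrightarrow\Conn(\Theta)|_{S^0}$$
with $G\circ\phi_\sigma=\tau_\sigma$ for every local frame $\sigma$.
\end{lemma}

\begin{proof}
Put $G(\phi_\sigma+\eta)=\tau_\sigma+\eta$. Since $\tau_{g\sigma}=\tau_\sigma-d\log g$,
Proposition \ref{pphi} shows that these local maps are holomorphic and agree on overlaps.
\end{proof}

\section{Equality of the two isomorphisms}\label{s4}

\begin{theorem}\label{main}
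Let $(\pi,\omega)$ be a K\"ahler fibration and $(\cE,h)$ a Hermitian holomorphic vector bundle on
it. Then $F=G$ over $S^0$. Equivalently, for every local frame $\sigma$ of $\Theta$ on $S^0$,
\begin{equation}\label{maineq}
\phi_\sigma-\psi_U=-\partial\log\|\sigma\|_Q^2 .
\end{equation}
\end{theorem}

The two statements are equivalent because $\tau_\sigma-\psi_Q=-\partial\log\|\sigma\|^2_Q$. The
proof rests on the following comparison of the heat kernel with the Thom kernel.

\begin{proposition}\label{heat}
Let $E$ be a Hermitian holomorphic vector bundle on a compact K\"ahler manifold $X$. Form $\sK$
with a normal system adapted to a sufficiently high order. Then there are kernels $L_t$ of degree
$-1$, for $0<t\leq1$, such that
$$e^{-t\Box}=\sK+[\db,L_t],\qquad\rho(L_t)=O(t)\ \text{ uniformly on }X .$$
\end{proposition}

\begin{proof}
\emph{Step 1: the heat kernel as an element of the Koszul complex.}
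Give $t$ order $2$. Let $\widehat\cN$ consist of the series $\sum_{j\geq j_0}a_j$, where $a_j$ is
a polynomial of order $j$ in $z,\xi,d\xi,t^{\pm1}$ with coefficients as in $\cN$. The operators
$D$, $H$ and $P$ act on $\widehat\cN$, and $\sk$ defines an element of it by Taylor expansion.

Fix a cutoff function $\chi$, equal to $1$ near $0$. Let $r_t$ be the map \eqref{rf} for
$f(u)=\chi(u)e^{-u/2t}$, formed with the K\"ahler metric. Near $\Delta$, it substitutes
$$\xi=z^\flat/2t,\qquad d\xi=\db z^\flat/2t$$
and multiplies by $e\cdot\exp(-|z|^2/2t)$. For $a$ of order $j$, the $C^k$ norm of $r_ta$ is
$O(t^{j/2-C_k})$, with $C_k$ independent of $j$. The substitution $z=\sqrt t\,z'$ shows that an
element of $\widehat\cN$ is determined by the asymptotic expansion of its image under $r_t$.

We use the standard expansion of the heat kernel \cite[Theorems 2.26 and 2.30]{BGV}. The kernel is
$O(t^\infty)$ away from $\Delta$. Near $\Delta$ it is asymptotic, with all derivatives, to
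$$(2\pi t)^{-n}e^{-d(x,y)^2/2t}\sum_{j\geq0}t^j\,U_j(x,y).$$
The Taylor coefficients of $U_j$ and $d(x,y)^2$ along $\Delta$ are universal polynomials in the
jets of the metrics, in the coordinates \eqref{bochner}. Also $d(x,y)^2=|z|^2+O(|z|^3)$.

The forms $\db z_i^\flat$ and $d\overline y^i$ are a basis of the $(0,1)$--forms near $\Delta$.
Expand in $z$ and $z^\flat$, and replace $z^\flat$ and $\db z^\flat$ by $2t\xi$ and $2t\,d\xi$. We
obtain $\sm\in\widehat\cN$, of order at least $-2n$, with the following property. For any $k$ and
$l$, the truncation $\sm_{\leq J}$ at a sufficiently large order $J$ satisfies
$$e^{-t\Box}-r_t(\sm_{\leq J})=O(t^l)\quad\text{in }C^k .$$
Since $e^{-t\Box}$ commutes with $\db$, we have $D\sm=0$.

Write $a^{(m)}$ for the part of $a$ of degree $m$ in $d\overline y$. We claim that
\begin{equation}\label{Pm}
P\sm^{(0)}=\sk^{(0)} .
\end{equation}
Let $\psi$ be an $E^*$--valued $(n,0)$--form on $X$ that is holomorphic near $y$. The transpose of
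$\Box$ on $A^{0,n}(X,E)$ is the Laplacian on $A^{n,0}(X,E^*)$, and it annihilates $\psi$ near $y$.
So integrating $\psi$ against the heat kernel over $X\times\{y\}$ gives $\psi(y)+O(t^\infty)$.

On the other hand, the integral of $\psi$ against $r_ta$ is $O(t^\infty)$ when $a$ is
$d_0$--exact. So its expansion depends only on $Pa$. Take $\psi=z^Idz^1\cdots dz^n$ near $y$, times
a vector of the dual frame, and $a=\xi^{I'}\sk^{(0)}$. The Gaussian integral is then
$I!\,\delta_{II'}$ times its value for $I=I'=0$, up to $O(t^\infty)$. By the choice of $c_n$, that
value is $\psi(y)$. This proves \eqref{Pm}.

\smallskip
\emph{Step 2: a primitive.}
Put $Z=\sm-\sk$. Then $DZ=0$ and $PZ^{(0)}=0$. Define $\sq=\sum\sq^{(m)}$ by
$$\sq^{(0)}=HZ^{(0)},\qquad\sq^{(m)}=H\big(Z^{(m)}-d_1\sq^{(m-1)}\big).$$
By induction, $Z^{(m)}-d_1\sq^{(m-1)}$ is $d_0$--closed and killed by $P$. So Lemma \ref{l1} gives
$D\sq=Z$. Therefore, for large $J$, the kernel
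$$e^{-t\Box}-r_t\sk-\db\, r_t(\sq_{\leq J})$$
is $O(t)$ in $C^k$, for any given $k$. It is exact, because $e^{-t\Box}$ and $r_t\sk$ both induce
the identity on cohomology. By Hodge theory on $X\times X$, it has a primitive that is $O(t)$ in
$C^1$.

By Lemma \ref{l3}(1), $r_t\sk-\sK$ has a primitive killed by $\rho$. Adding these primitives to
$r_t(\sq_{\leq J})$, we get $L_t$ with $e^{-t\Box}=\sK+[\db,L_t]$ and
$$\rho(L_t)=\sum_{j\leq0}t^j\ell_j+O(t).$$
Here $\ell_j$ is the coefficient of $t^j$ in the value and the first $z$--derivatives of $\sq$ at
$z=\xi=d\xi=0$. It remains to prove that $\ell_j=0$ for $j\leq0$.

\smallskip
\emph{Step 3: vanishing of the local terms.}
Fix $j\leq0$ and $y\in X$. Let $\kappa=\sum\mu^i\nabla_i+\alpha$ be an $\cA$--valued
$(0,1)$--covector at $y$, so that $\mu\in\overline T{}^*_y\otimes T_y$ and
$\alpha\in\overline T{}^*_y\otimes\End(E_y)$. Write
$$\langle\kappa,\ell_j\rangle=I\cdot\mathrm{vol}.$$
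Only the terms of $\sq$ of order at most one enter $\ell_j$. The recursion never lowers the order,
so they involve a bounded number of Taylor coefficients of $z$ and $e$. As the normal system is
adapted to a high order, $I$ is a universal $\mathrm U(n)$--invariant polynomial in the tensors
$\varphi_{ab}$ and $h_{ab}$ of \eqref{bochner}, and is linear in $(\mu,\alpha)$. It has two further
properties.

(a) \emph{Give $\varphi_{ab}$, $h_{ab}$, $\alpha$, $\mu$ the weights $a+b-2$, $a+b$, $1$, $0$. Then
$I$ is homogeneous of weight $2n+2j$.} Indeed, multiply the K\"ahler metric and $t$ by $c^2$. This
leaves $e^{-t\Box}$, the normal system and $z^\flat/2t$ unchanged, so it multiplies $\ell_j$ by
$c^{-2j}$. It multiplies the volume form by $c^{2n}$. In the new normal coordinates, it multiplies
a tensor of weight $m$ by $c^{-m}$.

(b) \emph{If none of the tensors involves the $n$-th coordinate or its conjugate, then $I=0$.}
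Indeed, the formal constructions are local, so we may compute on $X'\times\mathbb C$. Here
$\mathbb C$ is flat, $E$ is pulled back from $X'$, and the normal system is a product. Consider the
elements of $\widehat\cN$ that are independent of $y^n$ and contain no $d\overline y^n$. They are
preserved by $d_1$ and $H$, and they include $\sk$. The heat kernel of $\mathbb C$ is a constant
multiple of
$$t^{-1}e^{-|x^n-y^n|^2/2t}\,(d\overline x^n-d\overline y^n)\otimes dy^n,$$
which corresponds to a multiple of $d\xi_n\otimes dy^n$. So these elements include $\sm$, and hence
$\sq$. Thus neither $\ell_j$ nor $\kappa$ contains $d\overline y^n$, and the $(n,n)$--form
$\langle\kappa,\ell_j\rangle$ vanishes.

Now identify $\overline T{}^*_y$ with $T_y$ and complexify. Then $I$ becomes a
$\mathrm{GL}(T_y)$--invariant polynomial. Its variables are the tensors $\varphi_{ab}$ and the
matrix entries of $h_{ab}$, which lie in $S^aT_y^*\otimes S^bT_y$, together with
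$\mu\in T_y\otimes T_y$ and the matrix entries of $\alpha$, which lie in $T_y$. By invariance, (b)
says the following. For any splitting $T_y=T'\oplus T''$ with $\dim T''=1$, the polynomial $I$
vanishes when all the variables are tensors on $T'$. The same holds for its multihomogeneous
components and their polarizations.

Consider a component of total degree $d$ in the $\varphi_{ab}$ and $h_{ab}$. Suppose that
$d\leq n-1$. Its polarization is determined by its values on $d$ tensors of the form
$u_i^{a_i}\otimes w_i^{b_i}$, with $u_i\in T_y^*$ and $w_i\in T_y$, and on $\mu,\alpha$. Choose a
line $T''$ killed by all the $u_i$, and a complement $T'$. Apply the element of
$\mathrm{GL}(T_y)$ that is the identity on $T'$ and multiplication by $\varepsilon$ on $T''$. It
fixes the $u_i$. As $\varepsilon\to0$, it carries $w_i$, $\mu$ and $\alpha$ to their projections to
$T'$. So the component vanishes by (b).

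Suppose that $d\geq n$. Every $\varphi_{ab}$ and $h_{ab}$ has weight at least $2$, with equality
only for $\varphi_{22}$ and $h_{11}$. By (a), we must have $j=0$ and $d=n$, and the component
involves only $\varphi_{22}$, $h_{11}$ and $\mu$. A scalar $c\in\mathrm{GL}(T_y)$ fixes
$\varphi_{22}$ and $h_{11}$, and multiplies $\mu$ by $c^2$. So this component vanishes too. Hence
$I=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be a local holomorphic vector field on $S^0$. Put $V=\nabla_{v^H}$ and $\kappa=\kappa_V$.
Since $\psi_U(V)=0$, we must prove that
\begin{equation}\label{goal}
v\log\|\sigma\|^2_Q=-\phi_\sigma(V).
\end{equation}

Let $\overline V$ be the supercommutator of $\db$ with contraction by $\overline{v^H}$. It acts on
families of $(0,*)$--forms on the fibers, and it commutes with $\db$. The $L^2$ product of
$(0,q)$--forms $a,b$ is a constant multiple of $\int h(a\wedge b)\wedge\omega^{n-q}$. The Lie
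derivative of $\omega$ along $v^H$ vanishes on the fibers, because $d\omega=0$ and
$\iota_{v^H}\omega$ vanishes on the fibers. Differentiating under the integral and comparing types
gives
$$v\langle a,b\rangle=\langle Va,b\rangle+\langle a,\overline Vb\rangle .$$
It follows that $[V,\db^*]=0$, and hence $[V,\Box]=-[\kappa,\db^*]$.

Take the $a_j$ harmonic, and choose the $b_j$ so that $\Pi$ is the harmonic projection. The class
of $a_j$ is holomorphic in $s$. So $a_j$ differs by a fiberwise exact form from the restriction of
a closed form on the total space, and therefore $\overline Va_j$ is exact. Differentiating the Gram
determinants gives
\begin{equation}\label{L2}
v\log\|\sigma\|^2_{L^2}=-\sum_j(-1)^{q_j}b_j(Va_j).
\end{equation}

Put $Q_t=\int_t^\infty\db^*e^{-t'\Box}dt'$, so that $[\db,Q_t]=e^{-t\Box}-\Pi$. Duhamel's formula,
the cyclicity of the supertrace and $[N,\kappa]=\kappa$ give
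$$v\Str(Ne^{-t\Box})=t\Str\big(N[\kappa,\db^*]e^{-t\Box}\big)
=t\Str\big(\kappa\,\db^*e^{-t\Box}\big)=-t\frac d{dt}\Str(\kappa Q_t).$$
The number $\Str(N\Pi)$ is locally constant on $S^0$. Integrating by parts, for large
$\operatorname{Re}\nu$ we get
$$v\,\zeta(\nu)=\frac\nu{\Gamma(\nu)}\int_0^\infty t^{\nu-1}\Str(\kappa Q_t)\,dt .$$
Since $\nu/\Gamma(\nu)=\nu^2+O(\nu^3)$, it follows that
\begin{equation}\label{zeta}
v\,\zeta'(0)=\text{the constant term of }\Str(\kappa Q_t)\text{ as }t\to0 .
\end{equation}

By Proposition \ref{heat}, the kernel $Q_t-L_t$ solves \eqref{Qeq}. By Lemma \ref{l4}, any solution
$Q$ of \eqref{Qeq} therefore satisfies
$$\Str(\kappa Q_t)=\Str(\kappa Q)+\Str(\kappa L_t)=\Str(\kappa Q)+O(t).$$
So $v\,\zeta'(0)=\Str(\kappa Q)$. Together with \eqref{Q}, \eqref{L2} and \eqref{phi}, this gives
\eqref{goal}.
\end{proof}

\begin{corollary}\label{c1}
The map $F$ is holomorphic and independent of $\omega$ and $h$. It is the unique continuous
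extension of $G$ to $\cC$.
\end{corollary}

\begin{proof}
The map $F$ is smooth. On the dense open set $\cC|_{S^0}$ it equals $G$, which is holomorphic and
involves no metric.
\end{proof}

\section{Bundles on a fixed manifold}

\subsection{Moduli of stable bundles}

Fix a compact connected K\"ahler manifold $X$. Let $\cM$ be the smooth locus of a moduli space of
stable bundles $E$ on $X$ with $\chi(X,E)=0$. Here smoothness refers to the complex space, so that
$T_E\cM=H^1(X,\End(E))$. Locally on $\cM$ there are universal bundles, and they carry smooth
families of Hermite--Einstein metrics (see \cite{UY} and \cite[Ch.~VII]{Ko}). Since $\chi(X,E)=0$,
the line bundle $\Theta$ and its Quillen metric do not depend on the local universal bundle or on
the scaling of the metrics.

\begin{corollary}\label{c2}
The fiber of $\cC$ over $E\in\cM$ is
\begin{equation}\label{CE}
\{\gamma\in A^{n,n-1}(X,\End(E))\mid\db\gamma=\lambda_0\}\big/\operatorname{im}\db .
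\end{equation}
The point $\psi_U(E)$ is the class of the solutions orthogonal to the harmonic forms. If $E$ is
acyclic, then $\phi_\theta(E)$ is the class of $\gamma_E=\rho_0(Q)$, and for every harmonic
$\kappa\in A^{0,1}(X,\End(E))$,
$$\int_X\tr(\kappa\wedge\gamma_E)=\partial\log\|\theta\|_Q^2\,(\kappa).$$
\end{corollary}

\begin{proof}
In a product family, an element of $\cC_s$ is determined by its values on the lifts whose symbol
has no component along $X$. For these lifts, $\kappa_V$ has values in $\End(E)$. If
$\db\gamma=\lambda_0$, then $V\mapsto-\int\tr(\kappa_V\wedge\gamma)$ satisfies \eqref{C} for the
sections of $\End(E)$, by Stokes' theorem. So it defines a point of $\cC$.

The set \eqref{CE} is nonempty by Serre duality, since $E$ is simple and
$\int\tr\lambda_0=\chi(X,E)=0$. It is an affine space for $H^{n,n-1}(X,\End(E))\cong T_E^*\cM$.
So the map just defined is a bijection. By \eqref{phi}, it takes $\gamma_E$ to $\phi_\theta(E)$.

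Finally, $v^H=v$, and the form $\kappa_V$ for $V=\nabla_v$ is harmonic. Indeed, $-\kappa_V$ is the
contraction of the curvature of $\nabla$ with $v$. Differentiating the Hermite--Einstein equation
along $v$, and using the Bianchi and K\"ahler identities, gives $\db^*\kappa_V=0$. The description
of $\psi_U$ follows, and the last formula is \eqref{goal}.
\end{proof}

\subsection{Riemann surfaces}

Let $n=1$, and let $X$ have genus at least two. Let $\nabla^0$ be the $(1,0)$--part of the
connection on $E_0=E\otimes K_X^{-1/2}$ induced by the metrics. By \eqref{index}, the elements of
\eqref{CE} are the forms
$$\gamma=\frac{\sqrt{-1}}{2\pi}(\nabla^0-\mathcal D),$$
where $\mathcal D$ is a holomorphic connection on $E_0$. For the hyperbolic metric on $X$, the
connection $\nabla^0$ is flat and $\lambda_0=0$. So $\psi_U$ is the unitary flat connection.

Suppose that $E$ is acyclic. In Remark \ref{szego} we have $\mathsf B=-c_1f(|z|^2)\,e\,dy/z$. So
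$Q-\mathsf B$ is $c_1$ times the Szeg\H{o} kernel
$$\Big(\frac1{x-y}+s_0(y)+\cdots\Big)dy .$$
Let $\vartheta\,dy$ and $\Gamma\,dy$ be the connection forms of $E$ and $TX$. Then
$$e=1-\vartheta(x-y)+\cdots,\qquad z=(x-y)+\tfrac12\Gamma(x-y)^2+\cdots .$$
Hence $\gamma_E$ is a universal multiple of $(\vartheta+\frac12\Gamma+s_0)\,dy$, and the equation
$\db\gamma_E=\lambda_0$ fixes the multiple. The corresponding connection is $\mathcal D=d-s_0\,dy$,
which is the canonical connection of \cite[Section 3.1]{BH2}.

So Theorem \ref{main} contains the main theorem of \cite{BH2}. In our normalization, an element
$w\in H^0(X,\End(E)\otimes K_X)$ acts on $\Conn(\Theta)$ as the cotangent vector
$\kappa\mapsto\frac{\sqrt{-1}}{2\pi}\int\tr(\kappa\wedge w)$. This normalization replaces the
factor $2r$ used there.

\subsection{A non-K\"ahler metric}

For a product family, $\cC$ can be described using $\lambda_0$ alone, as in the proof of Corollary
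\ref{c2}. So $\psi_U$ makes sense for any fixed Hermitian metric on $X$: use the symmetrization of
the Chern connection of $TX$, and require $\psi_U(\nabla_v)=0$. Then $F$ is defined on the acyclic
locus. The following example is an instance of the failure of the local index theorem for
Hermitian metrics, for which see \cite{GNP}.

\begin{proposition}\label{nk}
Let $X=\mathbb C^2/\mathbb Z[\sqrt{-1}]^2$, with its flat metric $g_0$, and put
$k=\cos(2\pi\operatorname{Re}x^1)$. Let $(E,h_0)$ be a nontrivial flat unitary line bundle on $X$.
Give the constant family over $S=\mathbb C$ the metrics $g_\varepsilon=e^{\varepsilon k}g_0$ and
$h_s=e^{(s+\overline s)k}h_0$. Then $F\neq G$ at $s=0$ for all small $\varepsilon\neq0$.
\end{proposition}

\begin{proof}
The bundle $E$ is acyclic. For $v=\partial/\partial s$ we have $V=v+k$ and $\kappa_V=[\db,k]$. So
$$\phi_\theta(V)=\int_Xk\lambda_0,\qquad\Str(\kappa_VQ_t)=-\Str(ke^{-t\Box}).$$
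The derivation of \eqref{zeta} remains valid, because the metric on $X$ does not depend on $s$.
Thus $F=G$ at $s=0$ would mean that $\int k\lambda_0$ is the constant term of $\Str(ke^{-t\Box})$.
At $s=0$ we have $R^E=0$ and $R^T=O(\varepsilon)$, so $\int k\lambda_0=O(\varepsilon^2)$. We show
that the constant term has a nonzero derivative at $\varepsilon=0$.

The $L^2$ product is modified by the factor $e^{\varepsilon k(2-N)}$. So the derivative of $\Box$
at $\varepsilon=0$ is $\dot\Box=[\db,[\db^*,k(2-N)]]$. Let $\epsilon_j$ and $i_j$ be exterior and
interior multiplication by $d\overline x^j$ and $\partial/\partial\overline x^j$. Then
$\db=\sum\epsilon_j\db_j$ and $\db^*=-2\sum i_j\partial_j$, and
$$[\db^*,k(2-N)]=-2\sum_j(\partial_jk)\,i_j(2-N)-k\,\db^* .$$
The supertrace $\str$ on $\bigwedge\mathbb C^2$ satisfies $\str(\epsilon_li_j)=0$ and
$\str(\epsilon_li_jN)=\delta_{lj}$. Hence
$$\str\dot\Box=2\sum_j\db_j\partial_jk=-mk,\qquad m=2\pi^2 .$$

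At $\varepsilon=0$ the Laplacian is scalar. Up to $O(t^\infty)$, its heat kernel is the Euclidean
kernel $p_t=(2\pi t)^{-2}e^{-|x-y|^2/2t}$, which satisfies
$p_{t'}p_{t-t'}=(2\pi t)^{-2}p_{t'(t-t')/t}$. Duhamel's formula gives, up to $O(t^\infty)$,
\begin{align*}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\Str(ke^{-t\Box})
&=\frac{m\|k\|^2_{L^2}}{(2\pi t)^2}\int_0^te^{-mt'(t-t')/t}dt'\\
&=\frac{m\|k\|^2_{L^2}}{4\pi^2}\Big(\frac1t-\frac m6+O(t)\Big).
\end{align*}
The constant term is nonzero.
\end{proof}

The same proof applies if the symmetrized Chern connection is replaced by any torsion-free
$(1,0)$--connection that depends smoothly on $\varepsilon$ and is trivial for $\varepsilon=0$.

\end{document}
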